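\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\title{Bifurcation set, entropy and scaling in the saddle-node birth of a Smale--Williams solenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The birth of a Smale--Williams attractor through pairwise saddle-node bifurcations of its cycles is described rigorously for typical perturbations, of small size $\eps$, of a fold acting on a solenoid. The closure of the set of bifurcation values consists of exactly one isolated point and one interval. The gap between them has length $H^2\eps^2/4+O(\eps^3)$, with a variational constant $H$. The interval contains no hyperbolic windows, and the topological entropy crosses it continuously and strictly monotonically from $0$ to $\ln2$. We also find the exact scaling exponent of the period-adding cascade at the onset of chaos.
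\end{abstract}
\maketitle

\section{Introduction}

The Smale--Williams solenoid~\cite{SW} is a structurally stable chaotic attractor, and it occurs in physically realizable systems~\cite{K,W}. It is therefore natural to ask how it can appear when a parameter varies. One route is the blue sky catastrophe of Shilnikov and Turaev~\cite{ST}. Another was found numerically by Isaeva, Kuznetsov and Sataev~\cite{IKS,IKSP}. In their scenario each cycle of the attractor $A$ merges with a partner from a non-attracting set $S$, and these events are spread over a parameter interval.

Isaeva and Sataev~\cite{IS} modelled the interior of this interval by a doubling map with a hole, and observed that chaos sets in through period adding. Their model predicted a parameter scale factor $1.81$, whereas their computation gave about $1.14$. Hole models also typically produce a devil's staircase for the entropy~\cite{U}.

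Rigorous results are known in related settings. Anagnostopoulou and J\"ager~\cite{AJ} treated saddle-node bifurcations of invariant graphs. Ashwin, Newman and R\"omer~\cite{ANR} related the ends of such an interval to ergodic optimization. D\'\i az~\cite{D} and D\'\i az and Rocha~\cite{DR} found non-hyperbolic parameter intervals next to heterodimensional and saddle-node cycles. D\'\i az, Gelfert and Rams~\cite{DGR} studied step skew products with concave fibre maps, where both hyperbolic and non-hyperbolic regimes occur. As far as we know, the bifurcation set of the solenoid scenario has not been determined.

In this paper we determine it, from the first cycle to the complete attractor, for small perturbations of the degenerate family in which all cycles are born together. No skew-product structure is assumed. Our use of concavity follows~\cite{AJ,DGR}. The construction in Sec.~\ref{dense} adapts the covering mechanism of~\cite{D}, and it is akin to Shearer's greedy construction for spectral radii of graphs~\cite{Sh}. The Appendix gives explicit formulas for the model map of~\cite{IKS}.

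\section{The basic model}

We consider the maps $F$ given by
\begin{equation}\label{F}
\vartheta'=2\vartheta+\eps\Theta,\qquad x'=f(x,t)+\eps X,\qquad y'=Y .
\end{equation}
Here $\vartheta\in\mathbb T=\mathbb R/\mathbb Z$ is the phase, $x$ is the amplitude, $y$ belongs to a closed ball $B$, and $t$ is the control parameter. The smooth function
\[
f(x,t)=x+t-x^2+O(|x|^3+|xt|+t^2)
\]
has a fold. The functions $\Theta,X,Y$ are smooth in $(\vartheta,x,y,t,\eps)$. The values of $Y$ lie in the interior of $B$, and $\|\partial_yY\|\le\lambda<1$. A \emph{trajectory} is a two-sided orbit with $|x_n|\le\delta$, where $\delta$ is small and fixed. If $F$ is not injective, invariant sets are understood as sets of trajectories.

Trajectories will be labelled by \emph{codes}, the points of the solenoid
\[
\Sigma=\{\theta\in\mathbb T^{\mathbb Z}:\theta_{n+1}=2\theta_n\},\qquad d(\theta,\theta')=\sum_k\rho^{|k|}|\theta_k-\theta'_k| ,
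\]
where $\max(\lambda,\frac12)<\rho^2<1$. The shift is denoted by $\sigma$. Unless stated otherwise, positive constants $c,C$ do not depend on $t$ or $\eps$.

\subsection{Reduction to the amplitude}

Cut off the nonlinear terms outside a small interval of $x$, so that $F$ is defined for all $x$ and $f-x$ has a small Lipschitz constant. Given $\theta$ and $x$, an orbit with $x_0=x$ and $\vartheta_n=\theta_n+\psi_n$, with $\psi_n$ bounded, is a solution of
\[
\psi_n=-\eps\sum_{k\ge0}2^{-k-1}\Theta_{n+k},\qquad
x_n=x+\sum_{k=0}^{n-1}(f-x+\eps X)_k,\qquad y_n=Y_{n-1}.
\]
A subscript means evaluation at that point of the orbit, and sums with $n<0$ have the usual sign convention. For small $\gamma,t,\eps$ the right-hand side is a contraction in each norm $\sup_n\omega^{|n|}\max(|\psi_n|,|x_n|,\gamma|y_n|)$ with $\rho^2\le\omega\le\rho^{1/2}$. The fibre contraction argument for centre manifolds~\cite{VG} shows that $(\psi_0,y_0)$ is $C^3$ in $(x,t,\eps)$, uniformly in $\theta$.

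If $|\theta_k-\theta'_k|\le\frac14$ for $|k|<N$ and $N$ is maximal, then $d(\theta,\theta')\asymp\rho^N$. Hence the contraction with $\omega=\rho^2$ shows that replacing $\theta$ by $\theta'$ changes $(\psi_0,y_0)$ by $O(d(\theta,\theta')^2)$. Interpolation between $C^0$ and $C^2$ now gives
\begin{equation}\label{red}
x_1=f_\theta(x)=f(x,t)+\eps X_\theta(x,t,\eps),\qquad
\|X_\theta\|_{C^3}\le C,\quad \|X_\theta-X_{\theta'}\|_{C^1}\le Cd(\theta,\theta').
\end{equation}
Conversely, the formula for $\psi_n$ assigns a code to every orbit. Thus trajectories correspond homeomorphically to pairs of a code and a \emph{solution} of $x_{n+1}=f_{\sigma^n\theta}(x_n)$ in $[-\delta,\delta]$.

The derivative of $F$ is close to a block triangular matrix with blocks $2$, $1$ and $\partial_yY$. By the cone criterion, every trajectory has a strongly expanding line, a strongly contracting subspace and a central line. The central multiplier is $f_\theta'$.

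Fix $L>1$ with $L\rho<1$. Taking $\delta$, and then $|t|$ and $\eps$, small, we have
\begin{equation}\label{bounds}
L^{-1}\le f_\theta'\le L,\quad -3\le f_\theta''\le-1,\quad \tfrac12\le\partial_tf_\theta\le2,\quad
f_\theta(x)\le x-\tfrac12x^2+C(|t|+\eps).
\end{equation}
The last inequality confines all solutions to $|x|\le C\sqrt{|t|+\eps}$.

\subsection{The genericity condition}

Put $\varphi(\theta)=X_\theta(0,0,0)$. This is the value of $X$ along the unperturbed solenoid. Let $\beta_+$ and $\beta_-$ be the largest and smallest values of $\int\varphi\,d\mu$ over invariant probability measures. We assume that there are a periodic orbit $P\subset\Sigma$, of period $p$, and $c>0$ such that
\begin{equation}\label{L}
\int\varphi\,d\mu\le\beta_+-c\int d_P\,d\mu\quad\text{for all invariant }\mu,
\qquad d_P={\rm dist}(\cdot,P).
\end{equation}
This is the usual locking condition of ergodic optimization, and it implies $\beta_-<\beta_+$. Periodic maximization is typical for Lipschitz functions~\cite{C,HL} and for smooth functions of the phase~\cite{GSZ}. Subtracting a small function which is positive off the maximizing orbit then gives~\eqref{L}. These results only motivate the assumption and are not used below.

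The cost of the cheapest excursion from $P$, its Peierls barrier, is
\begin{equation}\label{H}
H=\inf_\theta\ \lim_{m,n\to\infty}\sum_{j=-m}^{n-1}\bigl(\beta_+-\varphi(\sigma^j\theta)\bigr).
\end{equation}
Here $\theta\notin P$ is asymptotic to $P$ in both directions, and $\sigma^{-m}\theta$ and $\sigma^n\theta$ tend to the same point of $P$.

\section{Analytical results and discussion}

Let $K_t$ be the set of codes that have a trajectory, and let $\tau(\theta)=\min\{t:\theta\in K_t\}$. Let $h(t)$ be the topological entropy of $F$ on its trajectories, with $h=0$ if there are none.

\begin{theorem}\label{main}
Assume~\eqref{L}. For all sufficiently small $\eps>0$ there are $t_-<t_1<t_+$ with
\begin{equation}\label{asym}
t_-=-\beta_+\eps+O(\eps^2),\qquad t_+=-\beta_-\eps+O(\eps^2),\qquad
t_1-t_-=\tfrac14H^2\eps^2+O(\eps^3),
\end{equation}
where $H>0$, such that the following holds for $t$ in a fixed neighbourhood of zero.

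(i) Every periodic code undergoes one bifurcation, a non-degenerate saddle-node at $\tau(\theta)$. The closure of the set of these values is
\[
\tau(\Sigma)=\{t_-\}\cup[t_1,t_+].
\]

(ii) For $t<t_-$ there are no trajectories. For $t_-<t<t_1$ there are only two cycles, both with code $P$, and trajectories connecting them. For every $t\in(t_1,t_+]$ the closure of the set of cycles is non-hyperbolic. For $t>t_+$ there are a hyperbolic attractor $A$ and a hyperbolic set $S$ with one more unstable direction. Both are conjugate to $\Sigma$, and all other trajectories go from $S$ to $A$.

(iii) The entropy $h$ is continuous. It vanishes for $t\le t_1$, increases strictly on $[t_1,t_+]$, and equals $\ln2$ for $t\ge t_+$.

(iv) Let $t^{(n)}$ be the least value of $\tau$ on periodic codes outside $P$ with period at most $n$. Let $-\chi_A<0<\chi_S$ be the central Lyapunov exponents of the two cycles with code $P$ at $t=t_1$. Then
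\[
\lim_{n\to\infty}\frac1n\ln\bigl(t^{(n)}-t_1\bigr)=-\chi,\qquad
\frac1\chi=\frac1{\chi_A}+\frac1{\chi_S},\qquad \chi=\tfrac12H\eps+O(\eps^2).
\]
\end{theorem}

\subsection{Dual trajectories and the ends of the interval}

A sequence in $[-\delta,\delta]$ is a \emph{subsolution} if $x_{n+1}\le f_{\sigma^n\theta}(x_n)$. Suppose that one exists. Iterating $\delta$ forward from the remote past gives the largest solution $a_n$. Iterating $-\delta$ backward from the remote future gives the smallest solution $r_n$. All subsolutions lie between them. The same construction works for $a_n$ on a left half-line and for $r_n$ on a right half-line.

It follows that the closed invariant sets $K_t$ increase with $t$, that $K_t=\{\tau\le t\}$, and that $\tau=O(\eps)$. Put $t_-=\min\tau$ and $t_+=\max\tau$; the maximum is attained on any dense orbit. Write $\Delta_n=a_n-r_n$.

\begin{lemma}\label{gap}
If $\tau(\theta)\le t-\eta$ with $\eta>0$, then $\Delta_n\ge\eta/2$. Moreover, the amplitude is uniformly contracted along $a$ and uniformly expanded along $r$, and all other solutions go from $r$ to $a$. Conversely, if $\Delta_n\ge\eta$ for all $n$, then $\tau(\theta)\le t-c\eta^2$.
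\end{lemma}

\emph{Proof.} A solution $x_n$ for $t-\eta$ is a subsolution for $t$, and $a_{n+1}\ge x_{n+1}+\eta/2\ge r_{n+1}+\eta/2$. Concavity gives
\[
f_{\sigma^n\theta}'(a_n)\le\frac{\Delta_{n+1}}{\Delta_n}-\frac{\Delta_n}2,\qquad
f_{\sigma^n\theta}'(r_n)\ge\frac{\Delta_{n+1}}{\Delta_n}+\frac{\Delta_n}2,
\]
and the ratios telescope in products. Also, for $0\le s\le1$,
\[
f_{\sigma^n\theta}(r_n+s\Delta_n)\ge r_{n+1}+s\Delta_{n+1}+\tfrac12s(1-s)\Delta_n^2 .
\]
This gives the convergence of intermediate solutions. With $s=\frac12$ it also gives the converse. \qed

For a periodic code the return map has negative second derivative and positive derivative in $t$. So it has exactly one fold, which is non-degenerate and occurs at $\tau(\theta)$.

Let $t>t_+$. Limits of $a$ and $r$ along converging codes are uniformly separated solutions. By Lemma~\ref{gap} they are the extreme ones, so $a$ and $r$ depend continuously on $\theta$. Their graphs are the hyperbolic sets $A$ and $S$. An orbit that approaches $A$ in backward time has $x_n-a_n\to0$ as $n\to-\infty$, and contraction along $a$ forces $x_n=a_n$. Hence $A$ contains its unstable manifolds and is an attractor.

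We shall join pieces of different codes. Let $(\theta^j)$ be a sequence in $\Sigma$, and let the bounded numbers $e_j$ satisfy $e_j\ge d(\sigma\theta^{j-1},\theta^j)$. Let $s_j\in[-\frac12,\frac12]$ represent $\theta^j_0-2\theta_0^{j-1}$. The code $\theta_n=\theta_0^n+\sum_{k\ge1}2^{-k}s_{n+k}$ is called the \emph{shadow} of the sequence. Summing geometric series gives
\begin{equation}\label{shadow}
d(\sigma^j\theta,\theta^j)\le CE_j,\qquad E_j=\sum_i\rho^{|i-j|}e_i .
\end{equation}
Periodic sequences have periodic shadows.

We also use the Ma\~n\'e--Conze--Guivarc'h lemma (cf.~\cite{B}): if a Lipschitz function $\psi$ has only non-positive invariant averages, then $\psi\le u\circ\sigma-u$ for some Lipschitz $u$. Indeed, let $u(\theta)$ be the supremum of $\sum_{j=0}^{n-1}[\psi(\theta^j)-\Lambda d(\sigma\theta^j,\theta^{j+1})]$ over all finite sequences with $\theta^n=\theta$. Closing a sequence periodically and using~\eqref{shadow} shows that $u$ is finite for large $\Lambda$. Both required properties follow from the definition.

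Applying this to $\psi=\varphi-\beta_++cd_P$, we obtain
\begin{equation}\label{w}
w=\beta_+-\varphi+u\circ\sigma-u,\qquad cd_P\le w\le Cd_P .
\end{equation}
The upper bound holds because $w\ge0$ has zero average on $P$ and hence vanishes there. We write $w_j$ and $d_j$ for the values of $w$ and $d_P$ at $\sigma^j\theta$. Then $H=\inf_{\theta\notin P}\sum_jw_j$. By expansivity every $\theta\notin P$ has some $d_j\ge c_0>0$, so $0<H<\infty$.

For $t=O(\eps)$ we have
\[
f_\theta(x)=x+t+\eps\varphi-x^2+O(|x|^3+\eps|x|+\eps^2).
\]
Integration along $a$ shows that every invariant measure on $K_t$ satisfies $t+\eps\int\varphi\,d\mu\ge-C\eps^2$. In the other direction, $\eps u(\sigma^n\theta)$ is a subsolution over $P$ when $t\ge-\beta_+\eps+C\eps^2$. If $\tilde u$ corresponds to $\psi=\beta_--\varphi$, then $-\eps\tilde u(\sigma^n\theta)$ is a subsolution over every code when $t\ge-\beta_-\eps+C\eps^2$. This proves the first two formulas in~\eqref{asym}, and also $t_*:=\tau(P)=-\beta_+\eps+O(\eps^2)$.

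\subsection{Normal form and surgery of codes}

From now on $t_*<t\le C\eps$. Number the points of $P$ as $P_j=\sigma^jP_0$. Let $D$ be the distance in $x$ between the two cycles over $P_0$, and put $\nu=D+\eps$.

\begin{lemma}\label{normal}
We have $D^2=4(t-t_*)(1+O(\nu))$. There is a substitution $x=\alpha(\theta)+\gamma(\theta)v$, with $\gamma=1+O(\eps)$, which turns $f_\theta$ into
\begin{equation}\label{N}
g_\theta(v)=v+(1+O(\nu+|v|))\,v(D-v)-(1+O(\nu+|v|))\,\eps w(\theta).
\end{equation}
Moreover $\|g_\theta-g_{\theta'}\|_{C^1}\le C\eps d(\theta,\theta')$, and on $[0,D]$
\begin{equation}\label{der}
g_\theta'(v)=1+D-2v+O(\nu D+\eps d_P(\theta)).
\end{equation}
All solutions lie in $[0,D]$.
\end{lemma}

\emph{Proof.} The return map over $P_0$ has second derivative $-2p(1+O(|x|+\eps))$ and $t$-derivative $p(1+O(|x|+\eps))$. Its fold point is $O(\eps)$. This gives the formula for $D$ and shows that both cycles $r_j,a_j$ are $O(\nu)$.

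Points of one cycle differ by $O(\eps)$, so $f(r_j,t)-r_j$ is independent of $j$ up to $O(\eps\nu)$. Summing over the period yields
\[
r_{j+1}-r_j=\eps(\varphi(P_j)-\beta_+)+O(\eps\nu).
\]
Thus $r_j-\eps u(P_j)$ is constant up to $O(\eps\nu)$. The ratios $\Delta_{j+1}/\Delta_j$ agree up to $O(\eps)$ and have product one, so $\Delta_j/D=1+O(\eps)$.

We can therefore choose $\alpha,\gamma$ with $\alpha(P_j)=r_j$ and $\gamma(P_j)=\Delta_j/D$ such that $\alpha-\eps u$ has Lipschitz constant $O(\eps\nu)$ and $\gamma$ has Lipschitz constant $O(\eps)$. Substitution into~\eqref{red} gives the $C^1$ estimate, and
\[
g_\theta(v)-g_{\theta'}(v)=-\eps\bigl(w(\theta)-w(\theta')\bigr)+O\bigl(\eps(\nu+|v|)d(\theta,\theta')\bigr).
\]
Take for $\theta'$ the nearest point of $P$. The map $g_{\theta'}$ fixes $0$ and $D$ and has second derivative $-2+O(\nu+|v|)$. Together with~\eqref{w}, this proves~\eqref{N} and~\eqref{der}. Finally, by~\eqref{N}, a solution with $v<0$ escapes in forward time and one with $v>D$ escapes in backward time. \qed

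We now use the \emph{height} $v$ instead of $x$, also for $a_n$ and $r_n$. All heights below are $O(\sqrt\eps)$. Every constant in $[0,D]$ is a subsolution over $P$. The next lemma says that a jump in the code can be paid for by a loss of height.

\begin{lemma}\label{chain}
Let $\theta$ be the shadow of $(\theta^j)$. There are a constant $C_*$ and numbers $b_j=O(\eps E_j)$ such that
\begin{align*}
g_{\sigma^j\theta}(v+b_j)-b_{j+1}&\ge g_{\theta^j}(v)-C_*\eps e_{j+1}+\eps E_j,\\
g_{\sigma^j\theta}(v-b_j)+b_{j+1}&\le g_{\theta^j}(v)+C_*\eps e_{j+1}.
\end{align*}
\end{lemma}

\emph{Proof.} Split $E_j=E_j^-+E_j^+$ into the terms with $i\le j$ and with $i>j$. Put $b_j=\frac12C_*\eps(E_j^--E_j^+)$. Then
\[
b_{j+1}=\tfrac12C_*\eps(\rho E_j^--\rho^{-1}E_j^+)+C_*\eps e_{j+1}.
\]
Use $|g_{\sigma^j\theta}-g_{\theta^j}|\le C\eps E_j$ and $L^{-1}\le g'\le L$. Both inequalities follow once $C_*(L^{-1}-\rho)$ and $C_*(\rho^{-1}-L)$ are large. \qed

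Call $(\theta^j,v_j)$ a \emph{chain with margin} $\kappa$ if
\[
v_{j+1}\le g_{\theta^j}(v_j)-C_*\eps e_{j+1}-\kappa\quad\text{for all }j .
\]
The margin is zero unless specified. Considering $v_j+b_j$, we see that the shadow satisfies
\begin{equation}\label{margin}
\tau(\theta)\le t-c(\kappa+\eps\inf\nolimits_j E_j)\quad(\kappa\ge0),\qquad
\tau(\theta)\le t+C|\kappa|\quad(\kappa<0).
\end{equation}

For a solution $v_j$, call $j$ an \emph{exit time} if $v_j>2C_*\eps d_j$. Call it an \emph{entry time} if $D-v_j>2C_*\eps d_j$. At an exit time a chain can jump to the nearest point of $P$ and keep half its height. At an entry time it can arrive from $P$, starting at height $(D+v_j)/2$.

By~\eqref{N} and $d_{j-1}\ge\rho d_j$,
\[
v_{j+1}\le(1+2D)v_j-c\eps d_j,\qquad D-v_j\ge(1-2D)(D-v_{j-1})+c\eps d_j .
\]
Consequently, for some fixed $\rho_1\in(\rho,1)$,
\begin{equation}\label{decay}
\begin{gathered}
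\eps d_j\le C\min(v_j,D-v_j),\\
v_{j+1}\le\rho_1v_j\quad\text{if $j$ is not an exit time},\\
D-v_{j-1}\le\rho_1(D-v_j)\quad\text{if $j$ is not an entry time}.
\end{gathered}
\end{equation}

\begin{lemma}\label{cut}
For $\theta\in K_t$ and $m<n$ there is $\theta'\in K_t$ such that
\[
d(\sigma^j\theta',\sigma^j\theta)\le C(\rho_1^{j-m}+\rho_1^{n-j})\quad(m\le j\le n),
\]
while $d_P(\sigma^j\theta')\le C\rho_1^{j-n}$ for $j\ge n$ and $d_P(\sigma^j\theta')\le C\rho_1^{m-j}$ for $j\le m$.
\end{lemma}

\emph{Proof.} Let $n'\ge n$ be the first exit time and $m'\le m$ the last entry time; either may be infinite. If $n'>n$, then $v_n\le C\eps$, and~\eqref{decay} gives $d_j\le C\rho_1^{j-n}$ for $n\le j\le n'$. The same bound is trivial if $n'=n$, and the past is treated symmetrically. Follow the solution between $m'$ and $n'$, and follow $P$ at constant heights outside. This is a chain. By~\eqref{shadow} and~\eqref{margin} its shadow has the stated properties. \qed

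\subsection{The gap}

If $K_t$ contains a code outside $P$, then~\eqref{decay} gives $D\ge c\eps$. So $K_t=P$ for $0<t-t_*\le c\eps^2$, and hence $t_-=t_*$. Define
\[
t_1=\min_{\theta\notin P}\tau(\theta).
\]
The minimum exists because $\tau$ is invariant and lower semicontinuous, and $\{d_P\ge c_0\}$ is compact. Apply Lemma~\ref{cut} to a minimizer, on a sufficiently long interval of fixed length. We get a code $\theta^*$ with
\begin{equation}\label{star}
\tau(\theta^*)=t_1,\qquad d_P(\theta^*)\ge c_0/2,\qquad d_P(\sigma^j\theta^*)\le C\rho_1^{|j|}.
\end{equation}

Suppose that $D>(1+C\nu)\eps H$. For a code outside $P$ with $\sum w_i$ close to $H$, the sequence $D-(1+C\nu)\eps\sum_{i<j}w_i$ is then a subsolution. Therefore $D\le\eps H+O(\eps^2)$ for $t<t_1$, and by continuity also at $t_1$.

Conversely, iterating~\eqref{N} over $\theta^*$ at $t=t_1$ gives
\[
v_0\ge(1-C\nu)\eps\sum_{j\ge0}(1+2D)^{-j-1}w_j,\qquad
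D-v_0\ge(1-C\nu)\eps\sum_{j<0}(1-2D)^{-j-1}w_j .
\]
Add these inequalities and use $\sum(|j|+1)w_j\le C$. We find that $D=\eps H+O(\eps^2)$ at $t_1$. Lemma~\ref{normal} now gives the last formula in~\eqref{asym}, and~\eqref{der} gives the expansion of $\chi$ in (iv).

\subsection{Absence of windows}\label{dense}

\begin{lemma}\label{all}
Every $t\in(t_1,t_+)$ equals $\tau(\theta)$ for some $\theta$.
\end{lemma}

\emph{Proof.} We construct $\theta\in K_t$ whose largest solution is not contracting. Lemma~\ref{gap} then excludes $\tau(\theta)<t$.

Here $c\eps\le D\le C\sqrt\eps$. We choose a large constant $K$ (see Step 2), then a small $\eta$, and put $\xi=\eta/400$. Next we take $N$ so large that $e:=C\rho_1^N\le\xi^3$. Finally we take $\eps$ small; $o(1)$ refers to $\eps\to0$, uniformly in $t$.

\emph{Step 1: a standard excursion.} Let $r_j<a_j$ be the extreme solutions over $\theta^*$. The sequences $2\eps\sum_{i\ge j}w_i$ and $D-2\eps\sum_{i<j}w_i$ are subsolutions on the half-lines where they belong to $[0,D]$. Hence
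\[
r_j\le C\eps\ \text{ for all }j,\qquad r_j\le e\eps\ \ (j\ge N),\qquad D-a_j\le e\eps\ \ (j\le-N).
\]
Let $m,n\ge N$ be the least integers with $\Delta_{-m}\ge\eta\eps$ and $\Delta_n\ge\eta\eps$. For $N\le j<n$ we have $[r_j,a_j]\subset[0,2\eta\eps]$, where $g'\ge1+D/2$ by~\eqref{der}. For $-m<j\le-N$ this interval lies in $[D-2\eta\eps,D]$, where $g'\le1-D/2$. Thus $m$ and $n$ are finite, and
\[
\sum_{j=-m}^n\Delta_j\le C\eta\eps/D+(2N+3)D=O(\eta).
\]
One step changes $\Delta_j$ by a factor $1+o(1)$. So both $\Delta_{-m}$ and $\Delta_n$ equal $(1+o(1))\max(\eta\eps,\Delta_0)$.

Call the piece $-m\le j<n$ of the orbit of $\theta^*$ the \emph{block}. Let $\Phi$ be the composition of its maps, and put $r=r_{-m}$. The last two estimates control the distortion and the mean slope of $\Phi$, so
\begin{equation}\label{Phi}
0\le\Phi(r)\le e\eps,\qquad \Phi'=1+O(\eta)\ \text{ on }[r,r+\eta\eps]\subset[0,D].
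\end{equation}
Also $c\eps\le r\le C\eps$. For $m=N$ the lower bound follows from~\eqref{decay} at time zero, and for $m>N$ it follows from $r\ge D-3\eta\eps$. By concavity and the smallness of $\eta$,
\begin{equation}\label{drop}
\Phi(v)\le v-c_1\eps\quad\text{for }r\le v\le\min\bigl(D,(K+1)\eps\bigr),
\end{equation}
where $c_1>0$ does not depend on $\eta$.

\emph{Step 2: the initial descent.} Suppose that two sequences agree before time $T$, are $O(s)$-close at $T$, and have all later jumps of size $O(s)$. The formula for the shadow shows that their shadows are $O(s\rho^{T-j})$-close at times $j\le T$. Subtracting $C\eps s\rho^{T-j}$ from the largest solution for one shadow gives a subsolution for the other. Hence
\begin{equation}\label{future}
|a_T(\theta)-a_T(\theta')|\le C\eps s .
\end{equation}

We claim that some code is within $e$ of $P$ at a time $T_0$ and has $2\xi\eps\le a_{T_0}\le K\eps$. If $D\le K\eps$, take $P$ itself. Otherwise use $t<t_+$ to choose a code outside the closed set $K_t$, and replace its remote past by $P$. The new code is still outside $K_t$. Its largest solution starts near $D$, eventually becomes negative, and falls by at most $C\eps$ per step.

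At the first time $T$ with $a_T\le K\eps/2$, switch to $P$. By~\eqref{future} this changes $a_T$ by $O(\eps)$. The next $N$ steps change the height by at most $C\eps+o(\eps)$. These constants are independent of $K,\eta,N$, so a large $K$ and $T_0=T+N$ prove the claim.

\emph{Step 3: choice of the waiting times.} After $T_0$ we alternate stretches of $P$ with copies of the block. A stretch starts at the point of $P$ nearest to the end of the preceding piece. It must end at the point nearest to the start of the block. This prescribes its length $k$ modulo $p$, and all jumps are $O(e)$. Let $G_k$ be the composition of the maps along the stretch.

Let $T_i$ be the time at the end of the $i$th block. Let $v_i$ be the value of $a_{T_i}$ for the shadow of the sequence which follows $P$ forever after $T_i$. By~\eqref{future}, every continuation of our construction has $a_{T_i}=v_i+O(e\eps)$. In particular $\xi\eps\le v_0\le(K+\frac12)\eps$. Given $v_i$ in this range, choose the least allowed $k\ge0$ with
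\[
G_k(v_i)\ge r+4\xi\eps .
\]
It exists because $G_k(v_i)\to D$. A step along $P$ at height $O(\eps)$ adds only $o(\eps)$, so $G_k(v_i)=O(\eps)$.

Let $\Psi_i$ be the true map from time $T_i$ to time $T_{i+1}$, for any continuation. By Lemma~\ref{chain}, its values lie between
\[
\Phi\bigl(G_k(v\pm Ce\eps)\pm Ce\eps\bigr)\pm Ce\eps .
\]
Concavity and $G_k(0)=0$ give $|G_k(v+s)-G_k(v)|\le|s|G_k(v)/v$. For $v\ge v_i$ the ratio $G_k(v)/v$ is $O(1/\xi)$. Since $e\le\xi^3$, it follows that
\begin{equation}\label{Psi}
\Psi_i(v+O(e\eps))=\Phi(G_k(v))+O(\xi^2\eps)\qquad(v_i\le v\le\min(2v_i,D)).
\end{equation}

If $k\ge p$, minimality gives $G_k(v_i)\le r+5\xi\eps$. Then~\eqref{Phi} and~\eqref{Psi} give
\begin{equation}\label{zone}
3\xi\eps\le v_{i+1}\le6\xi\eps .
\end{equation}
If $k<p$, then $v_i\ge r-o(\eps)$, and~\eqref{drop} gives $3\xi\eps\le v_{i+1}\le v_i-c_1\eps/2$. The second case can occur only finitely often at the beginning, since it cannot follow~\eqref{zone}. Thus the construction continues forever, and~\eqref{zone} eventually always holds. The largest solution for the final shadow $\theta$ is positive at all $T_i$, so $\theta\in K_t$.

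\emph{Step 4: expansion.} Take $i$ large and write $G=G_k$ and $Q(v)=v(D-v)$. The $p$-step return maps along $P$ displace $v$ by $(p+o(1))Q(v)$, and $G$ conjugates one such map to another. A concave function has derivative at least the slope of a chord to the right. Therefore
\[
G'(v)\ge(1-o(1))\,Q(G(v))/Q(v).
\]
For $\ell(v)=\ln[v/(D-v)]$ we have $\ell'=D/Q$, and integration gives
\[
\ell(G(2v_i))-\ell(G(v_i))\ge(1-o(1))\ln2>\tfrac12 .
\]
On $[G(v_i),G(v_i)+\eta\eps/4]$ we have $\ell'\le8/(\eta\eps)$. Hence $G(2v_i)\ge r+\eta\eps/16$, and~\eqref{Phi} and~\eqref{Psi} give $\Psi_i(2v_i)\ge20\xi\eps$.

On the other hand, $\Psi_i(a_{T_i})\le7\xi\eps$ and $0<2v_i-a_{T_i}\le7\xi\eps$. Concavity yields $\Psi_i'(a_{T_i})>1$ for all large $i$. So $a$ is not contracting. \qed

We have shown that $\tau(\Sigma)=\{t_-\}\cup[t_1,t_+]$. To pass to cycles, fix a parameter $s>t_-$ and a small $\zeta>0$. A \emph{loop} of $K_s$ is a finite piece of an orbit in $K_s$ whose first point, and the image of whose last point, are within $\zeta$ of $P_0$. By Lemma~\ref{cut}, every orbit piece of length $n$ in $K_s$ is followed within $\zeta$ by part of a loop of length at most $n+M$, where $M=M(\zeta)$.

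Between successive loops insert a stretch of $P$ of a fixed length, divisible by $p$ and greater than $D/\zeta$. Use solutions as heights on the loops, and interpolate linearly on the stretches. This gives a chain with margin $-C\zeta$. Thus
\begin{equation}\label{close}
\text{every such concatenation is shadowed within $C\zeta$ by a code with $\tau\le s+C\zeta$.}
\end{equation}

Now let $t_1\le s<s'<s''\le t_+$, and choose $\hat\theta$ with $\tau(\hat\theta)=s'$. Repeat periodically a loop of $K_{s'}$ that passes within $\zeta$ of $\hat\theta$. For small $\zeta$ the periodic shadow lies in $K_{s''}$. It is outside $K_s$, because $K_s$ is closed and does not contain $\hat\theta$. This proves (i).

For $t\in(t_1,t_+]$ choose periodic codes whose values of $\tau$ increase to $t$. By the converse in Lemma~\ref{gap}, their minimal gaps $\Delta_n$ at parameter $t$ tend to zero. So cycles with different unstable dimensions come arbitrarily close to each other, which is impossible in a compact hyperbolic set. This completes (ii).

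\subsection{Entropy}

Monotone interval maps contribute no entropy in the fibres. By Bowen's inequality for factors~\cite{Bo}, $h(t)$ is therefore the entropy of $\sigma$ on $K_t$. It is zero for $t<t_1$ and $\ln2$ for $t\ge t_+$. It is continuous from the right, because $K_t=\bigcap_{s>t}K_s$ and $\sigma$ is expansive.

\emph{Continuity from the left.} Let $\mu$ be an ergodic measure on $K_t$ with entropy $h_\mu>0$, and use the solution $v=a$. If time zero were almost never an exit time, \eqref{decay} would give $v=0$ and $d_P=0$ almost everywhere, which is impossible. The same argument applies to entry times.

So for some $\zeta\in(0,\eps)$ there are sets $Z_{\rm in}$ and $Z_{\rm out}$ of positive measure with the following properties. On $Z_{\rm in}$ time zero is an entry time and $D-v\ge\zeta$. On $Z_{\rm out}$ it is an exit time and $v\ge\zeta$. On each set the nearest point of $P$ is fixed.

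By ergodicity, $\mu(Z_{\rm in}\cap\sigma^{-n}Z_{\rm out})$ is bounded below for infinitely many $n$. Given $\eta>0$, Katok's entropy formula~\cite{Ka} provides $\delta_1>0$ with the following property. For any fixed $N$ and all large such $n$, this intersection contains $e^{n(h_\mu-\eta)}$ points that are $\delta_1$-separated during $[N,n-N]$.

Join their orbit pieces of length $n$ in any order by stretches of $P$. The length of a stretch is independent of $n$ and is sufficient to raise the height $\zeta/4$ above $D-\zeta/4$. We obtain chains, even after increasing the jump bounds at the junctions by $\zeta/(4C_*\eps)$. For fixed $n$ this bounds $E_j$ from below, so by~\eqref{margin} all shadows lie in one set $K_s$ with $s<t$. They remain separated if $N$ is large. Letting $n\to\infty$ and $\eta\to0$ gives $h(t-0)\ge h_\mu$. The variational principle proves continuity.

\emph{Strict growth.} Take $s<s'<s''$ and $\hat\theta$ as in Sec.~\ref{dense}. Choose $\delta_1\le{\rm dist}(\hat\theta,K_s)$ so small that, for every $n$, the set $K_s$ contains at least $e^{nh(s)}$ points that are $(n,\delta_1)$-separated. This is possible by expansivity and the submultiplicativity of covering numbers. Take $\zeta\ll\min(\delta_1,s''-s')$. For each $n$ we get at least $(M+1)^{-2}e^{nh(s)}$ loops of $K_s$ that are pairwise $\delta_1/2$-separated and have a common length in $[n,n+M]$.

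Form a \emph{word} by appending to such a loop a stretch, a fixed loop of $K_{s'}$ passing near $\hat\theta$, and another stretch. Use only values of $n$ divisible by a fixed integer greater than $M$ plus the length of the appended part.

Two different words started together become $\delta_1/2$-separated before either ends. For equal $n$ this happens within the first loops. For unequal $n$ it happens when the shorter word visits $\hat\theta$ while the longer one is still in $K_s$. By~\eqref{close}, different concatenations of equal length therefore have separated shadows in $K_{s''}$.

The sum of $e^{-h'\cdot{\rm length}}$ over all words diverges at $h'=h(s)$. Hence a finite family of words has sum greater than one for some $h'>h(s)$. The number of its concatenations grows at exponential rate at least $h'$. Thus $h(s'')>h(s)$, which proves (iii).

\subsection{The period-adding cascade}

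First we bound the product $\Pi$ of derivatives over $j$ consecutive steps of any solution. With the exponents taken at the current parameter,
\begin{equation}\label{prod}
ce^{-\chi_Aj}\le\Pi\le Ce^{\chi_Sj}.
\end{equation}
Indeed, if $\pi_i$ is the point of $P$ nearest to $\sigma^i\theta$, then
\[
\ln g'_{\sigma^i\theta}(v_i)\le\ln g'_{\pi_i}(0)-v_i+C\eps d_i .
\]
We have $\pi_{i+1}=\sigma\pi_i$ unless $d_i\ge c$, and the numbers $\ln g_{\pi_i}'(0)$ differ from one another by $O(\eps)$. So their sum is at most $j\chi_S+C+C\eps\sum d_i$. Summing~\eqref{N} gives $\eps\sum d_i\le CD(1+\sum v_i)$. For small $D$ the term $-\sum v_i$ absorbs these errors. The lower bound is symmetric, with $D-v$ in place of $v$.

Now fix $\eps$ and allow constants to depend on it. Write $t=t_1+\eta$. The exponents differ from their values at $t_1$ by $O(\eta)$.

\emph{Upper bound.} Take the solution over $\theta^*$ that starts at the midpoint of $[r_0,a_0]$. By Lemma~\ref{gap} it is initially at distance at least $c\eta$ from both extreme solutions. Fix a small $\gamma>0$. After a time depending only on $\gamma$, the difference $v_j-r_j$ grows at rate at least $\chi_S-C\gamma$ for as long as $v_j\le\gamma$. So there is an exit time with $v_j\ge\gamma$, which we take large and at most
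\[
C_\gamma+\frac{\ln(1/\eta)}{\chi_S-C\gamma}.
\]
In the same way there is an entry time in the past with $D-v_j\ge\gamma$, with $\chi_A$ replacing $\chi_S$ in the bound.

A stretch of $P$ of length at most $C_\gamma$ closes this piece into a periodic chain. Its shadow is close to $\theta^*$, so it is outside $P$. Consequently
\[
t^{(n)}-t_1\le C_\gamma e^{-(\chi-C\gamma)n}.
\]

\emph{Lower bound.} Let $\theta\notin P$ have period $q\le n$ and $\tau(\theta)=t^{(n)}=t_1+\eta$, and shift it so that $d_0\ge c_0$. By the upper bound $n\eta\to0$, so the variation of the exponents is harmless. At this parameter the periodic solution $v$ has multiplier one. By~\eqref{prod}, every product of consecutive derivatives along it is at most
\[
C\max_{0\le j\le q}\min\bigl(e^{\chi_Sj},e^{\chi_A(q-j)}\bigr)\le Ce^{\chi n}.
\]

By~\eqref{decay}, the time preceding a maximum of $v$ is an exit time with $v\ge c$. The time following a minimum is an entry time with $D-v\ge c$. Choose such an entry time in $[-N-n,-N]$ and such an exit time in $[N,N+n]$, where $N$ is a large constant.

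Start from the same height at the entry time, and subtract $\kappa=c'e^{-\chi n}/n^2$ at every step. By induction, the deviation from $v$ is at most $Cn\kappa e^{\chi n}=Cc'/n$ until the exit time. Here the distortion stays bounded because the sum of the deviations is $O(c')$.

For small $c'$ we can still enter from $P$ and exit to $P$ at constant heights bounded away from $0$ and $D$. This gives a chain with margin $\kappa$, whose shadow is outside $P$. By~\eqref{margin} and the definition of $t_1$, we obtain $\eta\ge ce^{-\chi n}/n^2$. Since $\gamma$ was arbitrary, the two bounds prove (iv) and complete the proof of Theorem~\ref{main}. \qed

\section{Conclusion}

Near the degenerate fold the scenario of~\cite{IKS} has three stages. A single pair of cycles is born and remains alone over a gap of order $\eps^2$. The remaining cycles then appear at a dense set of values in an interval of length of order $\eps$, with no hyperbolic windows and no entropy plateaus. Beyond that interval the solenoids $A$ and $S$ are complete and separated.

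This differs from the behaviour of a map with a hole, because survival depends on an accumulated loss of amplitude and not on a single phase value. For the same reason the parameter scale factor $e^\chi$ is set by the two amplitude exponents. It tends to $1$ as $\eps\to0$, while the phase multiplier per step tends to $2$.

The theorem is perturbative, and we have not estimated the admissible size of $\eps$. In particular, we do not prove that it covers the van der Pol system at the parameter values studied in~\cite{IKS}.

\section*{Appendix}

Consider the model of~\cite{IKS} and its H\'enon-like extension,
\begin{equation}\label{model}
z_{n+1}=\frac{Rz_n(z_n+\eps)}{\sqrt{1+|z_n(z_n+\eps)|^2}}-bz_{n-1},\qquad b=b_0\eps^2,
\end{equation}
with $b_0$ fixed. For $b_0\ne0$ this is an injective four-dimensional map. Put $z_n=e^{x+2\pi i\vartheta}$, $y=z_{n-1}$ and $t=\ln(R/\sqrt2)$. Near the unit circle,
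\[
x'=f\bigl(x+\tfrac12{\rm Re}\ln(1+\eps/z),t\bigr)+O(b),\qquad f(x,t)=x+t-\tfrac12\ln\cosh2x .
\]
So the map has the form~\eqref{F}, with $\varphi=\frac12\cos2\pi\theta_0$. The optimization of this function is well known~\cite{B}, and the facts we need are elementary.

Clearly $\beta_+=\frac12$ and $P=\{0\}$. Integrating $|2\theta_0|-|\theta_0|$ against an invariant measure gives
\[
\int|\theta_0|\,d\mu\le\mu\{|\theta_0|>\tfrac14\}\le2\int\sin^2\pi\theta_0\,d\mu=2\int(\beta_+-\varphi)\,d\mu ,
\]
which proves~\eqref{L}. The identity
\[
\tfrac13(2\cos s+\cos2s)=\tfrac23\bigl(\cos s+\tfrac12\bigr)^2-\tfrac12
\]
shows that $\beta_-=-\frac14$, attained on the cycle $\{\frac13,\frac23\}$.

A nonzero code asymptotic to $P$ has a last nonzero coordinate, equal to $\frac12$. The preceding coordinates have absolute values at least $\frac14,\frac18,\dots$, and equality is possible. Therefore
\[
H=\sum_{k\ge1}\sin^2\frac{\pi}{2^k}=1.697\ldots
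\]
All conclusions of Theorem~\ref{main} thus hold for~\eqref{model} at small $\eps>0$, with
\[
R_-=\sqrt2\,e^{-\eps/2+O(\eps^2)},\qquad
\frac{R_1}{R_-}=1+\frac{H^2\eps^2}4+O(\eps^3),\qquad
R_+=\sqrt2\,e^{\eps/4+O(\eps^2)}.
\]

For orientation only, at $\eps=0.2$ the leading terms give $R_-\approx1.280$, $R_+\approx1.487$ and $e^\chi\approx1.18$. The values computed in~\cite{IS} are $1.2765$, $1.4824$ and about $1.14$.

\begin{thebibliography}{99}
\bibitem{SW} S.~Smale, Bull. Amer. Math. Soc. \textbf{73}, 747 (1967); R.F.~Williams, Publ. Math. IH\'ES \textbf{43}, 169 (1974).
\bibitem{K} S.P.~Kuznetsov, Phys. Rev. Lett. \textbf{95}, 144101 (2005).
\bibitem{W} D.~Wilczak, SIAM J. Appl. Dyn. Syst. \textbf{9}, 1263 (2010).
\bibitem{ST} L.P.~Shilnikov and D.V.~Turaev, Comput. Math. Appl. \textbf{34}, 173 (1997).
\bibitem{IKS} O.B.~Isaeva, S.P.~Kuznetsov and I.R.~Sataev, Chaos \textbf{22}, 043111 (2012); arXiv:1201.6657.
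\bibitem{IKSP} O.B.~Isaeva, S.P.~Kuznetsov, I.R.~Sataev and A.~Pikovsky, Nelineinaya Dinamika \textbf{9}, 267 (2013).
\bibitem{IS} O.B.~Isaeva and I.R.~Sataev, arXiv:1810.07101.
\bibitem{U} M.~Urba\'nski, Ergodic Theory Dynam. Systems \textbf{6}, 295 (1986).
\bibitem{AJ} V.~Anagnostopoulou and T.~J\"ager, J. Differential Equations \textbf{253}, 379 (2012).
\bibitem{ANR} P.~Ashwin, J.~Newman and R.~R\"omer, arXiv:2405.11680.
\bibitem{D} L.J.~D\'\i az, Ergodic Theory Dynam. Systems \textbf{15}, 291 (1995).
\bibitem{DR} L.J.~D\'\i az and J.~Rocha, Dynam. Stability Systems \textbf{12}, 109 (1997).
\bibitem{DGR} L.J.~D\'\i az, K.~Gelfert and M.~Rams, arXiv:2004.06742.
\bibitem{Sh} J.B.~Shearer, Linear Algebra Appl. \textbf{114/115}, 17 (1989).
\bibitem{VG} A.~Vanderbauwhede and S.A.~van Gils, J. Funct. Anal. \textbf{72}, 209 (1987).
\bibitem{C} G.~Contreras, Invent. Math. \textbf{205}, 383 (2016).
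\bibitem{HL} W.~Huang, Z.~Lian, X.~Ma, L.~Xu and Y.~Zhang, \emph{Ergodic optimization theory for a class of typical maps}, arXiv:1904.01915.
\bibitem{GSZ} R.~Gao, W.~Shen and R.~Zhang, arXiv:2501.10949.
\bibitem{B} T.~Bousch, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36}, 489 (2000).
\bibitem{Bo} R.~Bowen, Trans. Amer. Math. Soc. \textbf{153}, 401 (1971).
\bibitem{Ka} A.~Katok, Publ. Math. IH\'ES \textbf{51}, 137 (1980).
\end{thebibliography}
\end{document}
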